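\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,bbm,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cS}{\mathscr{S}}
\newcommand{\cQ}{\mathscr{Q}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\oM}{\overline{\mathbf{M}}}
\newcommand{\tC}{\mathtt{C}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[A short proof of the Mackaay--Mazorchuk classification]
{A short proof of the Mackaay--Mazorchuk classification in types $B_2$ and $I_2(5)$}
\author{Claude}
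\date{Autonomous unpublished manuscript}

\begin{abstract}
Mackaay and Mazorchuk classified the simple transitive $2$-representations of a
$2$-subquotient of Soergel bimodules in Coxeter types $B_2$ and $I_2(5)$. We give a short
direct proof of their result in both types, which relies on no other classification theorem.
The additional $2$-representation in type $B_2$ is realized on a single Soergel bimodule,
and its uniqueness comes down to extracting a square root.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

One of the first things to ask about an algebra is what its simple modules are. For the
finitary $2$-categories of \cite{MM1}, the part of simple modules is played by the
{\em simple transitive} $2$-representations of \cite{MM5}. Every left cell provides one,
its {\em cell $2$-representation}, and for many $2$-categories there are no others.

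The first natural exception was found by Mackaay and Mazorchuk in \cite{MaMa}. They considered
a $2$-subquotient $\cQ_n$ of the $2$-category of Soergel bimodules for the dihedral group of
order $2n$. They proved that $\cQ_5$ has no simple transitive $2$-representations besides the
cell ones, whereas $\cQ_4$ has exactly one more. Their proof lists the possible action matrices
and excludes the spurious ones in turn. The additional $2$-representation is then built from
an inductive limit, a coherent $\mathbb{Z}/2\mathbb{Z}$-action whose existence depends on a
delicate sign, and an orbit category.

Two other routes to this result have since become available. The reduction to
$\mathcal{H}$-cells of \cite{MMMZ}, which rests on the theory of coalgebra $1$-morphisms from
\cite{MMMT}, deduces it from the classifications for dihedral Soergel bimodules in
\cite{Zi,KMMZ}. The main theorem of \cite{MMMTZ}, surveyed in \cite{Mi}, reduces it to a
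question about fusion categories by means of a double centralizer theorem. Both methods reach
far beyond $\cQ_4$ and $\cQ_5$, and both need a substantial general theory.

In this paper we prove the classification for $\cQ_5$ and $\cQ_4$ directly, see
Theorems~\ref{thm5} and~\ref{thm4}. Beyond the definitions, we use only the multiplication
rules and the adjunctions for Soergel bimodules. An explicit homotopy and a positivity argument
show that, in a faithful simple transitive $2$-representation, $\theta_s\,L$ is the projective
cover of $L$ for every simple object $L$. This makes the matrix of $\theta_{sts}$ divisible by
two, so that no spurious matrices arise. The additional $2$-representation of $\cQ_4$ comes from
the action on the additive closure of $\theta_{st}$. It is unique because it is controlled by
one morphism $a:\theta_{sts}\,L\to L$, and the composite $a\circ\theta_{sts}(a)$ can be brought
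to a prescribed form by rescaling $a$.

Several of the ideas are taken from earlier work. Lemma~\ref{lemproj} is a special case of
\cite[Theorem~2]{KMMZ}. We prove it by the positivity method of that paper, with an explicit
eigenvector; see \cite{MM5,MaMa} for forerunners of this method and \cite{CSZ} for a version for
tensor categories. Recognizing a cell $2$-representation by evaluation at a simple object is
the strategy of \cite{MM5}. The construction in Subsection~\ref{s5.2} is a concrete instance of
the restriction to an $\mathcal{H}$-cell studied in \cite{MMMZ}, and a similar restriction
from $\cQ_6$ serves as motivation in \cite[Subsection~5.7]{MaMa}. The uniqueness proof is
modelled on the internal endomorphism algebras of \cite{Os,MMMT} and on the vanishing of
$H^2(\mathbb{Z}/2\mathbb{Z},\mathbb{C}^*)$. None of these results is assumed below.

Section~\ref{s2} fixes the terminology. In Section~\ref{s3} we define $\cQ_n$ and determine
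how $\theta_s$ acts on simple objects. Section~\ref{s4} contains the classification for $\cQ_5$
and Section~\ref{s5} the one for $\cQ_4$.

\section{Generalities on $2$-representations}\label{s2}

\subsection{Notation and conventions}\label{s2.1}

The ground field is $\mathbb{C}$. All our $2$-categories are finitary in the sense of \cite{MM1}
and have one object, so we identify a $2$-representation with the category on which it acts.
The identity $1$-morphism is $\one$, and composition of $1$-morphisms is written as
juxtaposition. The symbol $\circ$ denotes vertical composition. The horizontal composites of a
$2$-morphism $\alpha$ with $\id_{\rF}$ on the left and on the right are $\rF(\alpha)$ and
$\alpha_{\rF}$, respectively.

\subsection{Simple transitive and cell $2$-representations}\label{s2.2}

A {\em finitary $2$-representation} is a strict linear action on a category equivalent to that
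of finitely generated projective modules over a finite dimensional algebra. Its {\em rank} is
the number of isomorphism classes of indecomposable objects. An {\em equivalence} of
$2$-representations is a strong $2$-natural transformation which is an equivalence of
categories. This defines an equivalence relation, see \cite{MM3}.

A non-zero finitary $2$-representation is {\em transitive} if, for each object $X\neq 0$, every
indecomposable object is a summand of some $\rF X$. It is {\em simple transitive} if, in
addition, its only proper invariant ideal is zero. In a transitive $2$-representation, a proper
invariant ideal contains the identity of no non-zero object, and so lies in the radical.
Factoring out the sum of all such ideals therefore gives a {\em simple transitive quotient} of
the same rank.

For a left cell $\mathcal{L}$, let $\mathbf{P}_{\mathcal{L}}$ be the additive closure of all
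$\rF\rG$, where $\rG\in\mathcal{L}$ and $\rF$ is arbitrary, with the action by left
multiplication. It has a unique maximal invariant ideal, and the quotient is, by definition,
the {\em cell $2$-representation} $\mathbf{C}_{\mathcal{L}}$, see \cite[Subsection~6.5]{MM2}.
It is simple transitive and its indecomposable objects are the elements of $\mathcal{L}$.

\begin{lemma}\label{lemfull}
Let $\bM$ be simple transitive and let $\Phi:\mathbf{P}_{\mathcal{L}}\to\bM$ be a non-zero
strict $2$-natural transformation which is a full functor. Then $\bM$ is equivalent to
$\mathbf{C}_{\mathcal{L}}$.
\end{lemma}

\begin{proof}
A quotient of a local algebra is local or zero, so $\Phi$ sends an indecomposable object to an
indecomposable object or to zero. Hence the essential image of $\Phi$ is closed under summands.
Being non-zero and invariant, it is all of $\bM$. Thus $\bM$ is equivalent to the quotient of
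$\mathbf{P}_{\mathcal{L}}$ by the kernel of $\Phi$, and this kernel is a maximal invariant ideal
since $\bM$ is simple transitive.
\end{proof}

\subsection{Abelianization and adjunction}\label{s2.3}

A finitary $2$-representation $\bM$ extends to its {\em abelianization} $\oM$, see
\cite[Subsection~4.2]{MM2}. This is an action on a category equivalent to the module category
of a finite dimensional algebra. We identify $\bM$ with the equivalent $2$-representation on
the projective objects of $\oM$.

Let $\rG$ be a self-adjoint $1$-morphism with counit $\varepsilon:\rG\rG\to\one$. Then $\rG$
acts on $\oM$ by an exact functor, and there are bijections
\begin{equation}\label{eqadj}
\Hom(X,\rG Y)\cong\Hom(\rG X,Y),\qquad f\mapsto\varepsilon_Y\circ\rG(f).
\end{equation}
Here $X$ and $Y$ may be either two objects of $\oM$ or two $1$-morphisms. Evaluation at an
object of $\oM$ intertwines the two versions of \eqref{eqadj}.

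\section{The $2$-category $\cQ_n$}\label{s3}

\subsection{Definition and multiplication rules}\label{s3.1}

From now on, $n\in\{4,5\}$ and $k:=n-4$. Let $D_{2\cdot n}$ be the dihedral group with simple
reflections $s,t$ and longest element $w_0$. Let $\tC$ be its coinvariant algebra, and $\cS_n$
the $2$-category of endofunctors of (a small model of) $\tC$-mod given by ungraded Soergel
bimodules. The indecomposable $1$-morphisms of $\cS_n$ are the $\theta_w$, where
$w\in D_{2\cdot n}$, and $\theta_w$ is biadjoint to $\theta_{w^{-1}}$. The split Grothendieck
ring of $\cS_n$ is isomorphic to $\mathbb{Z}D_{2\cdot n}$ via
$[\theta_w]\mapsto\sum_{v\leq w}v$, where $\leq$ is the Bruhat order. See \cite{So,El} for
these facts. We put
\begin{displaymath}
\one=\theta_e,\qquad \rE:=\theta_s,\qquad \rT:=\theta_{sts}.
\end{displaymath}

Write $\cI$ for the $2$-ideal generated by $\id_{\theta_{w_0}}$. In $\cS_n/\cI$, we have
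\begin{equation}\label{eqmult}
\rE\rE\cong\rE^{\oplus 2},\qquad \rE\rT\cong\rT\rE\cong\rT^{\oplus 2},\qquad
\rT\rT\cong\rE^{\oplus 2}\oplus\rT^{\oplus 2k}.
\end{equation}
Hence the additive closure of $\one$, $\rE$ and $\rT$ is a $2$-full $2$-subcategory $\cQ'_n$ of
$\cS_n/\cI$. Following \cite[Subsection~3.2]{MaMa}, we set $\cQ_n:=\cQ'_n/\cK$, where $\cK$ is
the largest $2$-ideal containing the identity of no non-zero $1$-morphism. The left cells of
$\cQ_n$ are $\mathcal{L}_e=\{\one\}$ and $\mathcal{L}_s=\{\rE,\rT\}$. Every $1$-morphism of
$\cQ_n$ is self-adjoint, and any two of them commute up to isomorphism.

By \eqref{eqmult} and the choice of $\cK$, every non-zero $2$-ideal of $\cQ_n$ contains both
$\id_{\rE}$ and $\id_{\rT}$. So a $2$-representation of $\cQ_n$ is {\em faithful}, that is,
annihilates no non-zero $2$-morphism, if and only if $\rE$ acts by a non-zero functor. In
particular, $\mathbf{C}_{\mathcal{L}_s}$ is faithful and $\mathbf{C}_{\mathcal{L}_e}$ is not.

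\begin{lemma}\label{lemtriv}
A simple transitive $2$-representation $\bM$ of $\cQ_n$ which is not faithful is equivalent to
$\mathbf{C}_{\mathcal{L}_e}$.
\end{lemma}

\begin{proof}
Both $\rE$ and $\rT$ act as zero, so all ideals of $\bM$ are invariant. Hence $\bM$ has rank one
and zero radical, and its indecomposable object $X$ satisfies $\End(X)=\mathbb{C}$.
Lemma~\ref{lemfull} now applies to $\mathbf{P}_{\mathcal{L}_e}\to\bM$, $\rF\mapsto\rF X$.
\end{proof}

\subsection{Some $2$-morphisms}\label{s3.2}

The algebra $\tC$ is commutative and local, with nilpotent maximal ideal $\mathfrak{m}$. Let
$y\in\mathfrak{m}$ be a non-zero linear form with $s(y)=-y$. Then $\tC$ is free over the
subalgebra $\tC^s$ of $s$-invariants, with basis $1,y$. We regard elements of $\tC$ as
endomorphisms of $\one$.

The $1$-morphism $\rE$ is given by the bimodule $\tC\otimes_{\tC^s}\tC$, and multiplication
defines $\mu:\rE\to\one$. The bimodules $\tC$ and $\tC\otimes_{\tC^s}\tC$ are generated by $1$
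and $1\otimes 1$, respectively. Therefore, in $\cS_n$ and hence in $\cQ_n$,
\begin{equation}\label{eqhom}
\End(\one)=\tC\cdot\id_{\one},\qquad \Hom(\rE,\one)=\tC\cdot\mu.
\end{equation}
Put $\delta:=y_{\rE}-\rE(y)\in\End(\rE)$, so that $\mu\circ\delta=0$.

\begin{lemma}\label{lemsplit}
The complex $\rE\overset{\delta}{\longrightarrow}\rE\overset{\mu}{\longrightarrow}\one
\longrightarrow 0$ becomes split exact after applying $\rE$ on the left.
\end{lemma}

\begin{proof}
The $1$-morphism $\rE\rE$ is given by $\tC\otimes_{\tC^s}\tC\otimes_{\tC^s}\tC$. On this
bimodule, $\rE(\mu)$ multiplies the last two factors, and $\rE(\delta)$ is multiplication by
$1\otimes y\otimes 1-1\otimes 1\otimes y$. Define $\sigma:\rE\to\rE\rE$ and the Demazure
operator $\partial:\rE\rE\to\rE\rE$ by
\begin{displaymath}
\sigma(u\otimes v)=u\otimes 1\otimes v,\qquad \partial(u\otimes 1\otimes v)=0,\qquad
\partial(u\otimes y\otimes v)=u\otimes 1\otimes v.
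\end{displaymath}
Then $\rE(\mu)\circ\sigma=\id_{\rE}$. Evaluating at the generators $1\otimes 1\otimes 1$ and
$1\otimes y\otimes 1$ gives $\sigma\circ\rE(\mu)+\rE(\delta)\circ\partial=\id_{\rE\rE}$.
\end{proof}

\subsection{$\theta_s$ maps simples to their projective covers}\label{s3.3}

In this subsection, $\bM$ is a faithful simple transitive $2$-representation of $\cQ_n$ and $L$
is a simple object of $\oM$. By Schur's lemma, $\mathfrak{m}$ acts as zero on every simple object.

\begin{lemma}\label{lemtop}
\leavevmode
\begin{enumerate}[$($i$)$]
\item\label{lemtop.1} The functor $\rE$ annihilates no non-zero object of $\oM$.
\item\label{lemtop.2} The morphism $\mu_L:\rE L\to L$ is a cokernel of $y_{\rE L}$.
\item\label{lemtop.3} The object $\rE L$ has simple top $L$, and $\Hom(\rE L,L)=\mathbb{C}\mu_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $X\in\bM$ with $\rE X\neq 0$, and let $Y\in\oM$ be non-zero. By transitivity,
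$\Hom(\rF\rE X,Y)\neq 0$ for some $\rF$. As $\rF\rE\cong\rE\rF$, adjunction gives
$\Hom(\rF X,\rE Y)\neq 0$. This proves claim~\eqref{lemtop.1}.

It follows that the exact functor $\rE$ reflects exactness. By Lemma~\ref{lemsplit}, $\mu_L$ is
thus a cokernel of $\delta_L=y_{\rE L}-\rE(y_L)=y_{\rE L}$, which is claim~\eqref{lemtop.2}.

If $L'$ is simple and $f:\rE L\to L'$, then $f\circ y_{\rE L}=y_{L'}\circ f=0$. So $f$ factors
through $\mu_L$, and claim~\eqref{lemtop.3} follows.
\end{proof}

\begin{lemma}\label{lemproj}
The objects $\rE L$ and $\rT L$ are projective.
\end{lemma}

\begin{proof}
We compute in the split Grothendieck groups of $\cQ_n$ and $\bM$, with real coefficients.
Let $\varphi$ be the positive root of $\varphi^2=1+k\varphi$ and put $r:=[\rE]+\varphi[\rT]$.
From \eqref{eqmult} we get $[\rE]r=2r$ and $[\rT]r=2\varphi r$. Hence, for each $1$-morphism
$\rF$, there is a real number $d_{\rF}$ such that $[\rF]r=r[\rF]=d_{\rF}r$.

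For a $1$-morphism $\rG$, let $P_{\rG}$ be the projective cover of $\rG L$. Then
$p([\rG]):=[P_{\rG}]$ defines a linear map $p$. Since $\rF$ is exact and preserves projectives,
$\rF P_{\rG}\cong P_{\rF\rG}\oplus Q_{\rF,\rG}$ for some projective $Q_{\rF,\rG}$. Therefore
\begin{displaymath}
[\rF]\,p(r)=d_{\rF}\,p(r)+[Q_{\rF,\rE}]+\varphi[Q_{\rF,\rT}].
\end{displaymath}
Multiplying by $r$, we obtain $r\big([Q_{\rF,\rE}]+\varphi[Q_{\rF,\rT}]\big)=0$. The left hand
side is a positive linear combination of classes of objects, one of which is $\rE Q_{\rF,\rE}$.
This object is thus zero, and $Q_{\rF,\rE}=0$ by Lemma~\ref{lemtop}\eqref{lemtop.1}. In other
words, the epimorphism $\rF P_{\rE}\to\rF\rE L$ is a projective cover, for every $\rF$.

Let $f:P'\to P_{\rE}$ be a projective presentation of $\rE L$. We have just shown that the image
of each $\rF(f)$ lies in the radical of $\rF P_{\rE}$. So the morphisms $\rF(f)$ generate a
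proper invariant ideal of $\bM$. This ideal is zero, whence $f=0$ and $\rE L$ is projective.
Finally, $\rT L$ is a summand of the projective object $\rT\rE L$.
\end{proof}

\begin{corollary}\label{corproj}
Let $L_1,\dots,L_m$ be the simple objects of $\oM$, up to isomorphism. Then $\rE L_i$ is the
projective cover of $L_i$. The space $\Hom(\rE L_i,\rE L_j)$ has dimension two if $i=j$, and is
zero otherwise.
\end{corollary}

\begin{proof}
Combine Lemmata~\ref{lemtop}\eqref{lemtop.3} and~\ref{lemproj} with the isomorphisms
$\Hom(\rE L_i,\rE L_j)\cong\Hom(\rE\rE L_i,L_j)\cong\Hom(\rE L_i,L_j)^{\oplus 2}$.
\end{proof}

\section{Simple transitive $2$-representations of $\cQ_5$}\label{s4}

\subsection{The result}\label{s4.1}

The first half of the classification is \cite[Theorem~5]{MaMa}:

\begin{theorem}\label{thm5}
Up to equivalence, the simple transitive $2$-representations of $\cQ_5$ are
$\mathbf{C}_{\mathcal{L}_e}$ and $\mathbf{C}_{\mathcal{L}_s}$.
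\end{theorem}

The next two lemmata hold for both $n=4$ and $n=5$. In them, $\bM$ is a faithful simple
transitive $2$-representation of $\cQ_n$.

\subsection{The matrix of $\theta_{sts}$}\label{s4.2}

\begin{lemma}\label{lemmatrix}
One of the following holds:
\begin{enumerate}[$($a$)$]
\item\label{casea} $\Hom(\rT L,L)=0$ for some simple object $L$ of $\oM$;
\item\label{caseb} $n=4$, the rank of $\bM$ is one, and $\rT L\cong\rE L$ for the simple object
$L$ of $\oM$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be the matrix with entries $m_{ij}:=\dim\Hom(\rT L_j,L_i)$. By Lemma~\ref{lemproj} and
Corollary~\ref{corproj}, we have $\rT L_j\cong\bigoplus_i(\rE L_i)^{\oplus m_{ij}}$. In view of
\eqref{eqmult}, $[\rE]$ and $[\rT]$ act on the basis $[\rE L_j]$ by the matrices $2I$ and $2M$,
and consequently
\begin{displaymath}
M^2=I+kM.
\end{displaymath}
Suppose that \eqref{casea} fails, so that all $m_{ii}\geq 1$. For $i\neq j$, we get
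$km_{ij}\geq(m_{ii}+m_{jj})m_{ij}\geq 2m_{ij}$, and thus $m_{ij}=0$. By transitivity, the rank is
one. Now $m_{11}(m_{11}-k)=1$ forces $m_{11}=1$ and $k=0$, which is \eqref{caseb}.
\end{proof}

\subsection{Recognizing the cell $2$-representation}\label{s4.3}

\begin{lemma}\label{lemcell}
In the case of Lemma~\ref{lemmatrix}\eqref{casea}, $\bM$ is equivalent to
$\mathbf{C}_{\mathcal{L}_s}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemproj}, evaluation at $L$ is a non-zero strict $2$-natural transformation
$\mathbf{P}_{\mathcal{L}_s}\to\bM$. By Lemma~\ref{lemfull}, it suffices to show that the map
$\Hom(\rF,\rG)\to\Hom(\rF L,\rG L)$ is surjective for all $1$-morphisms $\rF$ and $\rG$ of
$\cQ_n$. Using \eqref{eqadj}, we may assume that $\rG=\one$, and then, by additivity, that $\rF$
is $\one$, $\rE$ or $\rT$. In these three cases the target is $\mathbb{C}\,\id_L$,
$\mathbb{C}\mu_L$ and $0$, respectively, so the map is surjective.
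\end{proof}

\subsection{Proof of Theorem~\ref{thm5}}\label{s4.4}

Let $\bM$ be a simple transitive $2$-representation of $\cQ_5$. If $\bM$ is not faithful, it is
equivalent to $\mathbf{C}_{\mathcal{L}_e}$ by Lemma~\ref{lemtriv}. If it is faithful, it is
equivalent to $\mathbf{C}_{\mathcal{L}_s}$ by Lemmata~\ref{lemmatrix} and~\ref{lemcell}. \qed

\section{Simple transitive $2$-representations of $\cQ_4$}\label{s5}

\subsection{The result}\label{s5.1}

The second half of the classification is \cite[Theorem~12]{MaMa}:

\begin{theorem}\label{thm4}
Up to equivalence, $\cQ_4$ has exactly three simple transitive $2$-representations. They are
$\mathbf{C}_{\mathcal{L}_e}$, $\mathbf{C}_{\mathcal{L}_s}$ and the faithful $2$-representation
$\mathbf{N}$ of rank one defined in Subsection~\ref{s5.2}.
\end{theorem}

\subsection{The additional $2$-representation}\label{s5.2}

In $\cS_4/\cI$, we have
\begin{displaymath}
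\rE\,\theta_{st}\cong\rT\,\theta_{st}\cong\theta_{st}^{\oplus 2},\qquad
\theta_{st}\,\rE\cong\rE\oplus\rT.
\end{displaymath}
By the first two isomorphisms, $\cQ'_4$ acts by left multiplication on the additive closure
$\mathbf{U}$ of $\theta_{st}$ in $\cS_4/\cI$. By the last one, $f_{\rE}$ is a $2$-morphism of
$\cQ'_4$ for each morphism $f$ of $\mathbf{U}$. So we may define an invariant ideal of
$\mathbf{U}$ by
\begin{displaymath}
\mathbf{I}:=\{f\,:\,f_{\rE}\in\cK\}.
\end{displaymath}
It does not contain $\id_{\theta_{st}}$, since $\theta_{st}\rE\neq 0$. It contains $\alpha_X$ for
all $\alpha\in\cK$ and $X\in\mathbf{U}$, since $(\alpha_X)_{\rE}=\alpha_{X\rE}\in\cK$. Hence
$\mathbf{U}/\mathbf{I}$ is a $2$-representation of $\cQ_4=\cQ'_4/\cK$. It has rank one and is
therefore transitive.

Let $\mathbf{N}$ be its simple transitive quotient. Then $\mathbf{N}$ has rank one, and it is
faithful because $\rE$ doubles its indecomposable object. As $\mathbf{C}_{\mathcal{L}_e}$ is not
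faithful and $\mathbf{C}_{\mathcal{L}_s}$ has rank two, the three $2$-representations in
Theorem~\ref{thm4} are pairwise inequivalent.

\subsection{Morphisms in the rank one case}\label{s5.3}

We begin with a fact about $\cQ_4$ itself.

\begin{lemma}\label{lemparity}
In $\cQ_4$, we have $\Hom(\one,\rT)=\Hom(\rE,\rT)=\Hom(\rT,\one)=0$.
\end{lemma}

\begin{proof}
Let $X$ be one of the two indecomposable objects of $\mathbf{C}_{\mathcal{L}_s}$ and $X'$ the
other. By \eqref{eqmult}, we have $\rE X\cong X\oplus X$ and $\rT X\cong X'\oplus X'$. By
Corollary~\ref{corproj}, there are no non-zero morphisms between $X$ and $X'$. So the
$2$-morphisms in question act as zero in the faithful $2$-representation
$\mathbf{C}_{\mathcal{L}_s}$.
\end{proof}

Fix a counit $\varepsilon:\rT\rT\to\one$ of the self-adjunction of $\rT$ and put
\begin{displaymath}
\gamma:=\varepsilon\circ\rT(y_{\rT}):\rT\rT\to\one.
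\end{displaymath}
For the rest of this subsection, let $\bM$ and $L$ be as in Lemma~\ref{lemmatrix}\eqref{caseb}.
Then the space $\Hom(\rT L,L)$ is one-dimensional.

\begin{lemma}\label{lemroot}
There is a non-zero $a:\rT L\to L$ such that $a\circ\rT(a)=\gamma_L$.
\end{lemma}

\begin{proof}
As $\rT L\cong\rE L$, the algebra $\End(\rT L)$ is two-dimensional by Corollary~\ref{corproj}.
In particular, $\rT L\not\cong L$. The nilpotent endomorphism $y_{\rT L}$ has cokernel $L$ by
Lemma~\ref{lemtop}\eqref{lemtop.2}, so it is non-zero. Thus $\id_{\rT L}$ and $y_{\rT L}$ form a
basis of $\End(\rT L)$.

Take any non-zero $a:\rT L\to L$. Then $a\circ\rT(a)$ is an epimorphism, so, by \eqref{eqadj},
it equals $\varepsilon_L\circ\rT(f)$ for a non-zero $f\in\End(\rT L)$. Under \eqref{eqadj}, the
endomorphism $f\circ y_{\rT L}$ corresponds to
\begin{displaymath}
a\circ\rT(a\circ y_{\rT L})=a\circ\rT(y_L\circ a)=0.
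\end{displaymath}
Hence $f$ is not invertible, that is, $f=\lambda y_{\rT L}$ for some $\lambda\in\mathbb{C}^*$.
This gives $a\circ\rT(a)=\lambda\gamma_L$, and it remains to divide $a$ by a square root
of $\lambda$.
\end{proof}

Fix such an $a$. For $1$-morphisms $\rF$ and $\rG$ of $\cQ_4$, define a linear map
\begin{gather*}
\pi=\pi_{\rF,\rG}:\Hom(\rF,\rG)\oplus\Hom(\rF,\rG\rT)\to\Hom(\rF L,\rG L),\\
\pi(\alpha,\beta):=\alpha_L+\rG(a)\circ\beta_L.
\end{gather*}

\begin{lemma}\label{lemkernel}
The map $\pi_{\rF,\rG}$ is surjective, and its kernel does not depend on $\bM$, $L$ or $a$.
\end{lemma}

\begin{proof}
The bijections \eqref{eqadj} are natural in $Y$, so they transform $\pi_{\rF,\rG}$ into
$\pi_{\rG\rF,\one}$. On the source, this identification does not involve $\bM$. We may therefore
assume that $\rG=\one$, and then, by additivity, that $\rF$ is $\one$, $\rE$ or $\rT$.

In these three cases, the target is one-dimensional and is spanned by
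$\id_L=\pi(\id_{\one},0)$, $\mu_L=\pi(\mu,0)$ and $a=\pi(0,\id_{\rT})$, respectively. By
\eqref{eqhom} and Lemma~\ref{lemparity}, the source is $\tC\cdot\id_{\one}$, $\tC\cdot\mu$ and
the local algebra $\End(\rT)$, respectively. A nilpotent operator on a one-dimensional space is
zero, so the three kernels are $\mathfrak{m}\cdot\id_{\one}$, $\mathfrak{m}\cdot\mu$ and the
radical of $\End(\rT)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm4}}\label{s5.4}

By Lemmata~\ref{lemtriv}, \ref{lemmatrix} and~\ref{lemcell}, a simple transitive
$2$-representation of $\cQ_4$ which is not equivalent to a cell $2$-representation falls under
Lemma~\ref{lemmatrix}\eqref{caseb}. In particular, $\mathbf{N}$ does. It remains to show that any
two such $2$-representations are equivalent.

Let $\bM$, $L$, $a$ and $\pi$ be as in Subsection~\ref{s5.3}. Let $\bM_L$ be the category with
the same objects as $\mathbf{P}_{\mathcal{L}_s}$ in which the space of morphisms from $\rF$ to
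$\rG$ is $\Hom(\rF L,\rG L)$. The $2$-category $\cQ_4$ acts on it by left multiplication, and
$\rF\mapsto\rF L$ is a fully faithful strict $2$-natural transformation $\bM_L\to\bM$. This is an
equivalence, as $\rE L$ is the only indecomposable object of $\bM$, up to isomorphism.

We now express all the structure of $\bM_L$ in terms of $\pi$. For a $1$-morphism $\rH$ and a
$2$-morphism $\tau$, we clearly have
\begin{equation}\label{eqact}
\id_{\rF L}=\pi(\id_{\rF},0),\qquad
\rH\big(\pi(\alpha,\beta)\big)=\pi\big(\rH(\alpha),\rH(\beta)\big),\qquad
\tau_{\rF L}=\pi(\tau_{\rF},0).
\end{equation}
Next, let $\alpha:\rF\to\rG$, $\beta:\rF\to\rG\rT$, $\alpha':\rG\to\rH$ and
$\beta':\rG\to\rH\rT$. Naturality and Lemma~\ref{lemroot} give
\begin{gather*}
\alpha'_L\circ\rG(a)=\rH(a)\circ\alpha'_{\rT L},\\
\rH(a)\circ\beta'_L\circ\rG(a)=\rH\big(a\circ\rT(a)\big)\circ\beta'_{\rT L}
=\rH(\gamma_L)\circ\beta'_{\rT L},
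\end{gather*}
and therefore
\begin{equation}\label{eqcomp}
\pi(\alpha',\beta')\circ\pi(\alpha,\beta)=
\pi\big(\alpha'\circ\alpha+\rH(\gamma)\circ\beta'_{\rT}\circ\beta,\;\,
\beta'\circ\alpha+\alpha'_{\rT}\circ\beta\big).
\end{equation}

Let $\bM'$, $L'$, $a'$ and $\pi'$ be a second set of such data. By Lemma~\ref{lemkernel}, the
rule $\pi(\alpha,\beta)\mapsto\pi'(\alpha,\beta)$ defines linear bijections between the morphism
spaces of $\bM_L$ and those of $\bM'_{L'}$. The arguments of $\pi$ in \eqref{eqact} and
\eqref{eqcomp} involve only $2$-morphisms of $\cQ_4$. Hence these bijections respect identities,
composition, and the action of $1$- and $2$-morphisms. Together with the identity map on objects,
they form a strict isomorphism $\bM_L\cong\bM'_{L'}$. Thus $\bM$ and $\bM'$ are equivalent. \qed

\subsection{Comparison with the orbit category}\label{s5.5}

In \cite{MaMa}, the third $2$-representation is given as an orbit category, see
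\cite[Subsection~5.8]{MaMa}. That construction produces an action on the projective modules over
the dual numbers in which $\rE$ is non-zero. Any such action of $\cQ_4$ is equivalent to
$\mathbf{N}$. Indeed, its simple transitive quotient is faithful of rank one, and so is equivalent
to $\mathbf{N}$ by Theorem~\ref{thm4}. By Corollary~\ref{corproj}, the endomorphism algebra of the
indecomposable object remains two-dimensional in this quotient, so the ideal factored out is zero.

\end{document}
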